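\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\pe}{\mathbf{p}}
\newcommand{\bZ}{\boldsymbol{Z}}

\begin{document}

\title{A Short Proof of the Generalization Bound for Learning to Communicate over Additive Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The selection of a codebook and a nearest neighbor decoder from samples of an unknown additive noise is revisited. Weinberger proved that, for $m$ codewords in $\R^d$ and $n$ samples, the empirical error probability is uniformly within $\tilde O(m\sqrt{d/n})$ of the true one. A short proof of this theorem, with its original constants, is given from first principles. The problem is reduced to a single decision region, which is then handled by one induction and one exponential moment. Neither a bounded-differences inequality nor the Sauer--Shelah lemma nor a combinatorial dimension is needed. The same proof gives the better rate $\tilde O(\sqrt{md/n})$, for each codeword individually. A separate construction shows that this rate of uniform convergence is tight up to a logarithmic factor when $d,m\geq3$.
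\end{abstract}

\section{Introduction}

Suppose that one of $m$ codewords in $\R^d$ is sent over the channel
\begin{equation}
Y=X+Z,\label{eq:channel}
\end{equation}
where the noise $Z$ is independent of the input $X$, and its distribution is known only through $n$ independent samples. A designer may use the samples to choose a codebook and a minimal Mahalanobis distance decoder. The error probability measured on these same samples is then biased by the choice, and so a guarantee is needed which covers all codebooks and decoders at once.

Weinberger \cite[Thm.~1]{weinberger} gave such a guarantee, of order $\tilde O(m\sqrt{d/n})$, with no assumption on the noise. It is the basic theorem of \cite{weinberger}, and our goal is to prove it more simply. The results of that paper on a surrogate loss, on expurgation and on mutual information are separate from it, and are not treated here.

\subsection{Contributions and Outline}

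Section \ref{sec:main} contains two results.
\begin{enumerate}
\item Theorem \ref{thm:main} includes \cite[Thm.~1]{weinberger}, with the same assumptions and constants, and improves its rate to $\tilde O(\sqrt{md/n})$. The only inequalities of probability theory which its proof quotes are those of Jensen and Markov.
\item Proposition \ref{prop:lower} shows that the uniform deviation can be of order $\sqrt{md/n}$, so the simplification costs at most a logarithmic factor. It plays no role in the proof of the theorem.
\end{enumerate}
Section \ref{sec:summary} lists open problems, and the appendix contains the proofs.

\subsection{Motivation and Context}

The proof in \cite{weinberger} works with the loss averaged over the codewords. The deviation of this loss is first bounded by a Rademacher complexity \cite[Prop.~8]{weinberger}, a step which rests on McDiarmid's inequality and symmetrization. Massart's lemma then reduces the complexity to a count of loss vectors. The count runs over all ordered pairs of codewords, and uses the Sauer--Shelah lemma together with the Vapnik--Chervonenkis (VC) dimension of halfspaces. These tools are taken from \cite{shalev}. We know of no other published proof of the theorem.

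Three observations remove most of this. First, the average over codewords need not be analyzed at all. It deviates by no more than its worst term, and every term, for every codebook and decoder, is the probability of a union of $m-1$ halfspaces. Second, these halfspaces can all be written as $\{z\colon a^Tz>1\}$. The vectors $a$ which label a sample in a given way form a convex set, and this suffices to count the labelings. Third, McDiarmid's inequality and Massart's lemma each contain an exponential moment calculation, and one such calculation, applied to the deviation itself, does the work of both.

\subsection{Other Related Work}

The tools which remain are classical. Comparing a sample with an independent copy is due to Vapnik and Chervonenkis \cite{vc}, and doing so inside a convex function is standard \cite[Sec.~2.3]{vdvw}. Portier \cite{portier} recently used the same sequence of steps as in \eqref{eq:a}--\eqref{eq:d} below to prove relative deviation bounds without a concentration inequality. The induction in Lemma \ref{lem:count} is Schl\"afli's argument for counting the regions cut by hyperplanes (see Cover \cite{cover}), merged with the usual estimate of a binomial sum. Multiplying such counts over several halfspaces is also standard \cite{blumer}, and is done in \cite{weinberger}. Our contribution is the reduction to a single decision region, the resulting direct proof, and the codebook construction which shows that the reduction is nearly lossless.

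Later work on learning to communicate has taken other directions. Tsvieli and Weinberger \cite{tsvieli} learn a maximum margin decoder for a fixed codebook, with an estimation error of $\tilde O(m/\sqrt n)$. Bernardo, Zhu and Evans \cite{bernardo} and Liu, Zhang and Poor \cite{liu} study the rates achievable by learned codes and decoding metrics.

\subsection{Main Notation Conventions}

We keep the notation of \cite{weinberger}. Thus $[n]:=\{1,\ldots,n\}$, $\I\{\cdot\}$ is an indicator, $\mathbb{S}_+^d$ is the set of positive-definite $d\times d$ matrices, and $\|x\|_S^2:=x^TSx$. The norm $\|x\|$ is Euclidean, and logarithms are natural.

\section{Uniform Convergence of the Error Probability}\label{sec:main}

\subsection{Problem Formulation}

Let the noise in \eqref{eq:channel} have an arbitrary distribution $\mu$ on $\R^d$, and let $\bZ=(Z_1,\ldots,Z_n)$ be i.i.d.\ samples from $\mu$. A codebook is a set $C=\{x_j\}_{j\in[m]}$ of $m$ points in $\R^d$, and a decoder is specified by $S\in\mathbb{S}_+^d$. If $x_j$ is sent and the noise equals $z$, the loss is
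\begin{equation}
\ell_j(C,S,z):=\I\left\{\|x_j+z-x_{j'}\|_S<\|z\|_S\text{ for some }j'\neq j\right\}.
\end{equation}
As in \cite{weinberger}, a tie is not an error. The true and empirical error probabilities of the $j$th codeword are
\begin{equation}
\pe_\mu(C,S\mid j):=\E\left[\ell_j(C,S,Z)\right],\qquad
\pe_{\bZ}(C,S\mid j):=\frac1n\sum_{i=1}^n\ell_j(C,S,Z_i),
\end{equation}
and their averages over $j\in[m]$ are denoted by $\pe_\mu(C,S)$ and $\pe_{\bZ}(C,S)$. All of these vanish if $m=1$, so we take $m\geq2$.

\subsection{Generalization Error Bounds}

\begin{thm}\label{thm:main}
Let $n\geq d+1$ and $\delta\in(0,1)$, and set
\begin{equation}
\epsilon:=\sqrt{\frac{2(m-1)d\log(2en/d)+2\log(2/\delta)}{n}}.\label{eq:eps}
\end{equation}
With probability at least $1-\delta$, every codebook $C$ of size $m$ and every $S\in\mathbb{S}_+^d$ satisfy
\begin{equation}
\max_{j\in[m]}\left|\pe_\mu(C,S\mid j)-\pe_{\bZ}(C,S\mid j)\right|\leq\epsilon,\label{eq:strong}
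\end{equation}
and consequently
\begin{equation}
\left|\pe_\mu(C,S)-\pe_{\bZ}(C,S)\right|\leq\epsilon\leq4m\sqrt{\frac{2(d+1)\log\left(\frac{en}{d+1}\right)}{n}}+\sqrt{\frac{2\log(2/\delta)}{n}}.\label{eq:original}
\end{equation}
\end{thm}

The inequality between the outer terms of \eqref{eq:original} is exactly \cite[Thm.~1]{weinberger}.

\paragraph*{Proof outline}
Each $\ell_j(C,S,\cdot)$ is the indicator of a union of $m-1$ halfspaces, and once this is noted, $C$, $S$ and $j$ leave the argument. Such unions label $2n$ points in at most $K=(2en/d)^{(m-1)d}$ ways. If $\Delta$ is the largest deviation over all of them, then comparison with a second sample gives $\E\cosh(n\epsilon\Delta)\leq Ke^{n\epsilon^2/2}$. Markov's inequality then bounds both tails at once.

\paragraph*{Dependence on the codebook size}
By \eqref{eq:original}, empirical risk minimization has excess error probability at most $2\epsilon$. Hence $\tilde O((md+\log(1/\delta))/\gamma^2)$ samples suffice for an excess of $\gamma$, where \cite{weinberger} has $m^2d$ in place of $md$. A square-root dependence on $m$ was derived in \cite[Thm.~3]{weinberger} for a continuous surrogate loss, and was seen experimentally for the error probability too \cite[Sec.~VI-A]{weinberger}. Theorem \ref{thm:main} shows that it requires neither a continuous loss nor a special noise distribution. Intersections of halfspaces were considered in \cite[Remark~9]{weinberger} and found not to help. They do help if the average is bounded by its worst term before the counting, since only one region is then counted, rather than $m$ regions jointly.

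\medskip
Whether the linear dependence on $m$ is tight was left open in \cite[Sec.~II-B]{weinberger}. Theorem \ref{thm:main} shows that it is not, and the next result shows that the square root cannot be improved.

\begin{prop}\label{prop:lower}
Let $d\geq3$, $m\geq3$ and $n\geq md$. There is a finitely supported $\mu$ such that
\begin{equation}
\E\left[\sup_{C\colon|C|=m}\left|\pe_\mu(C,I_d)-\pe_{\bZ}(C,I_d)\right|\right]\geq\frac{1}{192}\sqrt{\frac{md}{n}}.
\end{equation}
\end{prop}

\paragraph*{Proof outline}
At most half of the codewords are used to surround the origin by a decision region which is fitted to the sample. The others are stacked near the origin along a noiseless direction. They all inherit the error event of the origin, so their deviations add up rather than cancel. The fitting uses the familiar fact that $k$ halfspaces can select any subset of a suitable set of order $kd$ points. See \cite{csikos} for the sharp form of that fact.

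\section{Summary and Future Research}\label{sec:summary}

The uniform convergence of the error probability reduces to that of one decision region, and this gives both a shorter proof and a smaller bound. For $d,m\geq3$ and $n\geq md$, the worst-case expected deviation is of order $\sqrt{md/n}$, up to a factor of $\sqrt{\log(2en/d)}$. The exact logarithmic factor is not determined here. Also, Proposition \ref{prop:lower} concerns the uniform deviation, and does not bound from below the excess error probability of the best learning algorithm. The dependence of that quantity on $m$ remains open.

\appendices
\section{Proofs}

\subsection{A Preliminary -- Counting Labelings}

\begin{lem}\label{lem:count}
Let $w_1,\ldots,w_N\in\R^d$ with $N\geq d$. As $a$ ranges over $\R^d$, the binary word $(\I\{a^Tw_i>1\})_{i\in[N]}$ takes at most $(eN/d)^d$ values.
\end{lem}

\begin{IEEEproof}
Let $\theta:=d/N\leq1$. We show by induction on $s$ that, as $a$ ranges over any affine subspace $L$ of any dimension $r$, the first $s$ bits take at most $\theta^{-r}(1+\theta)^s$ values. This is clear for $s=0$.

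If $a^Tw_{s+1}$ is constant on $L$, then bit $s+1$ does not increase the count. Otherwise, $L':=\{a\in L\colon a^Tw_{s+1}=1\}$ has dimension $r-1$. The points of $L$ with a given $s$-bit prefix form a convex set, so a prefix which has both continuations on $L$ also occurs on $L'$. The new count is therefore at most
\[
\theta^{-r}(1+\theta)^s+\theta^{-(r-1)}(1+\theta)^s=\theta^{-r}(1+\theta)^{s+1}.
\]
Taking $L=\R^d$ and $s=N$ gives the bound $(N/d)^d(1+d/N)^N\leq(eN/d)^d$.
\end{IEEEproof}

\subsection{The Proof of Theorem \ref{thm:main}}

\begin{IEEEproof}
For $A=(a_1,\ldots,a_{m-1})\in(\R^d)^{m-1}$, let $f_A(z):=\max_{l}\I\{a_l^Tz>1\}$. Expanding the square shows that
\begin{equation}
\|x_j+z-x_{j'}\|_S<\|z\|_S\iff a^Tz>1,\qquad\text{where }a=\frac{2S(x_{j'}-x_j)}{\|x_{j'}-x_j\|_S^2}.\label{eq:halfspace}
\end{equation}
Thus every $\ell_j(C,S,\cdot)$ equals some $f_A$, and the left-hand side of \eqref{eq:strong} is at most\footnote{The suprema over $A$ are measurable, since they may be restricted to rational $A$. Indeed, if $a^{(s)}$ is rational and within $s^{-2}$ of $(1-1/s)a$, then $\I\{z^Ta^{(s)}>1\}\to\I\{z^Ta>1\}$ as $s\to\infty$, for every $z$.}
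\[
\Delta:=\sup_A\left|\frac1n\sum_{i=1}^nf_A(Z_i)-\E f_A(Z)\right|.
\]

Let $\bZ'$ be an independent copy of $\bZ$, and let
\[
\mathcal{G}:=\left\{\left(f_A(Z_i)-f_A(Z_i')\right)_{i\in[n]}\colon A\in(\R^d)^{m-1}\right\}\subset\{-1,0,1\}^n.
\]
By Lemma \ref{lem:count}, each $a_l$ labels the $2n$ sample points in at most $(2en/d)^d$ ways, and so $|\mathcal{G}|\leq K:=(2en/d)^{(m-1)d}$. Let $R_1,\ldots,R_n$ be i.i.d.\ uniform signs, independent of both samples. Then
\begin{align}
\E\cosh(n\epsilon\Delta)
&\overset{(a)}{\leq}\E\max_{g\in\mathcal{G}}\cosh\Big(\epsilon\sum_{i=1}^ng_i\Big)\label{eq:a}\\
&\overset{(b)}{=}\E\max_{g\in\mathcal{G}}\cosh\Big(\epsilon\sum_{i=1}^nR_ig_i\Big)\\
&\overset{(c)}{\leq}\E\sum_{g\in\mathcal{G}}\prod_{i=1}^n\cosh(\epsilon g_i)\\
&\overset{(d)}{\leq}Ke^{n\epsilon^2/2},\label{eq:d}
\end{align}
where $(a)$ is Jensen's inequality over $\bZ'$, since $\cosh$ is even and convex and $\E f_A(Z_i')=\E f_A(Z)$; $(b)$ holds since exchanging $Z_i$ and $Z_i'$ whenever $R_i=-1$ preserves the distribution of the samples and multiplies $g_i$ by $R_i$; $(c)$ follows by replacing the maximum with a sum and averaging over the signs; and $(d)$ uses $|g_i|\leq1$ and $\cosh t\leq e^{t^2/2}$. By Markov's inequality and \eqref{eq:eps},
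\[
\Prb[\Delta>\epsilon]\leq\frac{Ke^{n\epsilon^2/2}}{\cosh(n\epsilon^2)}\leq2Ke^{-n\epsilon^2/2}=\delta.
\]
This proves \eqref{eq:strong}, and averaging over $j$ gives the first inequality in \eqref{eq:original}.

For the second, let $u:=en/(d+1)\geq e$. Then $2en/d\leq4u\leq u^3$, so that
\[
\epsilon\leq\sqrt{\frac{6(m-1)d\log u}{n}}+\sqrt{\frac{2\log(2/\delta)}{n}},
\]
and $6(m-1)d\leq32m^2(d+1)$.
\end{IEEEproof}

\subsection{The Proof of Proposition \ref{prop:lower}}

\begin{IEEEproof}
Let $k:=\lfloor(m-1)/2\rfloor$, $q:=\lfloor(d-1)/2\rfloor$ and $V:=kq$, so that $md/16\leq V\leq md/4$. Let $e_d$ be the last coordinate vector. Choose $q$ mutually orthogonal two-dimensional subspaces of $e_d^\perp$, and $k$ distinct unit vectors $u_{s,1},\ldots,u_{s,k}$ in the $s$th of them. Call the set of these $V$ vectors $\mathcal{U}$. Let $\mu$ give mass $1/(2V)$ to each of them and mass $1/2$ to the origin. Let $\hat\mu$ be the empirical distribution of $\bZ$, and write $D(C):=\pe_{\bZ}(C,I_d)-\pe_\mu(C,I_d)$. Below, $z$ ranges over the support of $\mu$.

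\emph{Fitting one region.} Choose $\rho>1$ such that $\rho\,u^Tu'\leq1$ for all distinct $u,u'\in\mathcal{U}$. Given $\mathcal{T}\subset\mathcal{U}$, let
\[
a_l:=\rho\sum_{s\colon u_{s,l}\in\mathcal{T}}u_{s,l},\qquad
B:=\{0\}\cup\left\{\frac{2a_l}{\|a_l\|^2}\colon l\in[k],\ a_l\neq0\right\}.
\]
Then $a_l^Tz>1$ if and only if $z=u_{s,l}\in\mathcal{T}$ for some $s$. By \eqref{eq:halfspace}, the zero codeword of the codebook $B$ is in error exactly when $z\in\mathcal{T}$.

\emph{Replicating it.} Let $r:=m-|B|\geq(m-1)/2\geq m/3$, and for $\eta>0$ let
\[
C_\eta:=B\cup\{\eta e_d,2\eta e_d,\ldots,r\eta e_d\}.
\]
If a codeword of $B$ is sent, the output lies in $e_d^\perp$, and is closer to $0$ than to any added codeword. So the error events of the codewords of $B$ do not depend on $\eta$. If $i\eta e_d$ is sent, an error occurs exactly when
\[
\|z-x\|^2+i^2\eta^2<\|z\|^2\quad\text{for some }x\in B.
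\]
For $\eta=1$ this never happens, as $\|z\|\leq1$. For small enough $\eta$ it happens exactly when $z\in\mathcal{T}$, as the support is finite. For such $\eta$,
\[
D(C_\eta)-D(C_1)=\frac rm\left(\hat\mu(\mathcal{T})-\mu(\mathcal{T})\right).
\]
Hence
\begin{equation}
\sup_C|D(C)|\geq\frac16\max_{\mathcal{T}\subset\mathcal{U}}\left|\hat\mu(\mathcal{T})-\mu(\mathcal{T})\right|\geq\frac1{12}\sum_{u\in\mathcal{U}}\left|\hat\mu(u)-\mu(u)\right|,\label{eq:l1}
\end{equation}
where the last step splits $\mathcal{U}$ according to the sign of $\hat\mu(u)-\mu(u)$.

\emph{Taking expectations.} For $u\in\mathcal{U}$, the centered binomial variable $W:=n(\hat\mu(u)-\mu(u))$ has variance $\sigma^2\geq n/(4V)\geq1$, and $\E W^4\leq3\sigma^4+\sigma^2\leq4\sigma^4$. The standard fourth moment bound, which follows from H\"older's inequality, gives
\[
\E|W|\geq\frac{\sigma^3}{\sqrt{\E W^4}}\geq\frac\sigma2\geq\frac14\sqrt{\frac nV}.
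\]
By \eqref{eq:l1}, $\E\sup_C|D(C)|\geq\frac1{48}\sqrt{V/n}\geq\frac1{192}\sqrt{md/n}$.
\end{IEEEproof}

\end{document}
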